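\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Non-commutative codes in finite and free groups]{The Gilbert--Varshamov bound in all finite groups,\\ and an obstruction in free groups}
\author{Claude}
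\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-commutative code is a tuple of group elements of which every proper subgroup misses many entries. Chapman, Dinur and Lubotzky proved that good codes exist in every finitely generated group. They asked whether the Gilbert--Varshamov bound survives in this setting, and whether non-commutativity creates obstructions that linear codes do not have.

We prove that the Gilbert--Varshamov bound holds at every rate in every finite or profinite group, including those in which random codes are bad. We also prove that free groups do have a new obstruction. If $n$ words of total length $\ell$ form a code of distance $d$ in a free group, then the linear codes obtained from them have dual distance $O(n\log \ell/d)$. Hence almost every binary linear code below the Gilbert--Varshamov rate lifts to a good code in the free profinite group, but to no good code in the free group with words of subexponential length. For testers with several queries the obstruction strengthens the Singleton bound and rules out the parameters of Reed--Solomon codes for such words. It comes from a local-to-global freeness theorem for words, which generalizes the Moore bound for graphs.
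\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an $n$-tuple of elements of a group $G$. Following Chapman, Dinur and Lubotzky \cite{CDL}, its \emph{detection probability} is
\[
\delta(A;G)=\inf_{H\lneq G}\frac{|\{i: a_i\notin H\}|}{n}.
\]
When $G$ is profinite, subgroups are taken to be closed and rank means topological rank. For $G=\FF_p^k$, the tuple is the generator matrix of a linear code and $\delta(A;G)$ is its normalized distance. The Gilbert--Varshamov (GV) bound then says that $n\approx k/(1-H_p(\delta))$ elements suffice for detection probability $\delta$, where
\[
H_s(\delta)=\delta\log_s(s-1)-\delta\log_s\delta-(1-\delta)\log_s(1-\delta).
\]
The main theorem of \cite{CDL} gives, in every group of rank $k$, a tuple of size $O(k)$ with constant detection probability. Its authors single out the next question: does the GV bound hold for general groups, or is there an obstruction that the classical theory lacks? Our first main result is that finite groups lose nothing.

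\begin{thm}[The GV bound for finite groups]\label{thm:finite}
There is an absolute constant $c_0$ with the following property. Let $G$ be a finite or profinite group of rank at most $k$, where $k\ge1$, in which every proper subgroup has index at least $s\geq 2$. Let $0<\delta<1-1/s$ and
\begin{equation}\label{eq:GV}
n\ \geq\ \frac{k+c_0}{1-H_s(\delta)}.
\end{equation}
Then $G$ has an $n$-tuple $A$ with $\delta(A;G)\geq\delta$. Moreover, every $n$-tuple with detection probability at least $\delta$ in a finite continuous quotient of $G$ lifts to such an $A$.
\end{thm}

The choice $s=2$ is allowed for every $G$. A better asymptotic rate for the class of all finite groups would improve the GV bound for binary linear codes.

Our second main result is that the free group $\cF_k$ behaves differently. An $n$-tuple $A=(w_1,\dots,w_n)$ in $\cF_k$ is a \emph{universal $[n,k,d]$-code} if every proper subgroup misses at least $d$ of its entries. Its \emph{reduction} modulo a prime $p$ is the linear code
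\[
\cC_p(A)=\{(\chi(w_1),\dots,\chi(w_n)) : \chi\in\mathrm{Hom}(\cF_k,\FF_p)\}\leq \FF_p^n .
\]
A \emph{parity check} is a vector of the dual code, and the \emph{dual distance} $d^\perp$ is the least weight of a non-zero parity check. Fix any basis of $\cF_k$. We write $L(A)$ for the length of the longest word of $A$, and $\ell(A)=\max\{3,\sum_i|w_i|\}$ for the \emph{total length}.

\begin{thm}[An obstruction for universal codes]\label{thm:checks}
Let $A$ be a universal $[n,k,d]$-code of total length $\ell$. For every prime $p$ and integer $g\geq1$, the parity checks of $\cC_p(A)$ of weight at most $g$ span a space of dimension greater than
\[
d-2-\frac{8n\ln \ell}{g}.
\]
In particular, if $d\geq 3$, the dual distance of $\cC_p(A)$ satisfies
\begin{equation}\label{eq:product}
(d-2)(d^\perp-1)<8n\ln\ell .
\end{equation}
\end{thm}

Thus a good universal code with words of polynomial length always satisfies $\Omega(n)$ independent parity checks of weight $O(\log n)$. Linear codes obey nothing like this: a typical one has both $d$ and $d^\perp$ linear in $n$. We describe these results from the three points of view of \cite{CDL}.

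\subsection*{I. Robust generation}
A tuple is a code of distance $d$ when it still generates after any $d-1$ entries are deleted. Gasch\"utz \cite{Gas} proved that generating tuples lift along epimorphisms of finite groups whenever they are long enough. Theorem \ref{thm:finite} is a version of his lemma for codes.

Theorem \ref{thm:checks} comes from a statement that does not mention generation. Call a family of words \emph{free} if it is a basis of the subgroup it generates; in particular it has no repetitions. If the words are divided into blocks, a set of blocks is free if the family of all their words is.

\begin{thm}[Local-to-global freeness]\label{thm:free}
Let a family of words of total length at most $\ell$ in a free group, where $\ell\ge 3$, be divided into $n$ blocks. Assume that every set of at most $g$ blocks is free, where $g\geq 8$. Then one can delete at most $\lceil 8n\ln\ell/g\rceil$ blocks so that the set of all remaining blocks is free.
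\end{thm}

This is sharp up to the constant (Remark \ref{rem:moore}). In a vector space, a set with more elements than the dimension is dependent, however independent its small subsets are. In a free group, local independence spreads to almost the whole family, which then generates a subgroup of rank too large to be the whole group.

\subsection*{II. Proper subgroup testing}
A code gives a tester which decides whether an unknown subgroup is proper by asking whether one random entry belongs to it. As noted in \cite{CDL}, one may also allow $q$ queries.

\begin{defn}
A \emph{$q$-query $[n,k,d]$-code} in a group of rank $k$ is a list of $n$ blocks of $q$ elements each, such that every $m=n-d+1$ blocks generate the group. Its \emph{defect} is $\mu=qm-k$.
\end{defn}

The tester queries one random block, and detects every proper subgroup with probability at least $d/n$. The inequality $\mu\geq0$ is the Singleton bound. In $\FF_p^{qm}$ it is attained as soon as $q\geq\log_2 n$, by the Reed--Solomon code over $\FF_{p^q}$. In free groups a stricter bound holds, even if only subgroups of infinite index have to be detected.

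\begin{thm}[A stricter Singleton bound]\label{thm:singleton}
Consider $n$ blocks of $q$ words each in $\cF_k$, of total length at most $\ell$, where $\ell\ge3$. Let $1\le d\le n$ and $m=n-d+1$, and assume that every $m$ blocks generate a subgroup of finite index. Then $\mu=qm-k$ satisfies
\[
\mu+1>\frac{d\cdot\min\{d,m\}}{100\,n\ln \ell}.
\]
\end{thm}

Fix $d/n\in(0,1)$. For $q=\lceil\log_2n\rceil$, words of polynomial length have defect $\Omega(n/\log n)$, and the Reed--Solomon parameters require words of length $2^{\Omega(n)}$. The theorem also separates $\cF_k$ from $\ZZ^k$ when $q=1$. Indeed, a Vandermonde matrix modulo a prime between $n$ and $2n$ gives $n$ integer vectors, with entries less than $2n$, of which every $k$ generate a subgroup of finite index.

\subsection*{III. Non-commutative error correcting codes}
The GV bound was proved in \cite{CDL} for finite abelian groups. For finite solvable groups that paper obtains $n=85k$ and $\delta=1/10$, and for general groups $n=8k$ with a very small $\delta$.

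The closest later work is by Best and Lubotzky \cite{BL}, who study \emph{random} tuples. They show that random tuples in a family of finite groups are good codes exactly when the family has uniform polynomial maximal subgroup growth. Even then the rate can fall short of GV. For direct powers of a non-abelian simple group $T$ with minimal index $s$, they find the rate $\log_{|T|}(s)\,(1-H_s(\delta))$, which is less than half of $1-H_s(\delta)$. Theorem \ref{thm:finite} reaches the full rate, with no growth assumption.

Best and Lubotzky also show that two natural random constructions in $\cF_k$ fail, because the sampled words are free. Theorem \ref{thm:checks} turns this failure into a constraint on all constructions.

\subsection*{Our results}
Together, the two main theorems separate $\cF_k$ from its profinite completion $\widehat\cF_k$. The reduction of a tuple in $\widehat\cF_k$ is defined using continuous homomorphisms.

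\begin{cor}\label{cor:random}
Fix $0<\delta<1/2$ and $0<\rho<1-H_2(\delta)$. There is $c>0$ such that, with probability $1-2^{-\Omega(n)}$, a uniformly random subspace $\cC\leq\FF_2^n$ of dimension $k=\lfloor\rho n\rfloor$ has both of the following properties.
\begin{enumerate}
\item $\cC$ is the reduction of a tuple in $\widehat \cF_k$ with detection probability at least $\delta$.
\item For fixed $\eps>0$ and large $n$, every tuple $A$ in $\cF_k$ with $\cC_2(A)=\cC$ and $\delta(A;\cF_k)\geq\eps$ has $L(A)\geq 2^{c\eps n}$.
\end{enumerate}
\end{cor}

Problem 7.5 of \cite{CDL} asks which classical codes lift to universal codes. Besides random codes, \eqref{eq:product} excludes short lifts of good self-dual codes and of BCH codes of large distance (Remark \ref{rem:bch}). Binary Reed--Muller codes do lift, and they show that \eqref{eq:product} is tight up to its logarithmic factor (Proposition \ref{prop:RM}). Reed--Solomon codes have an approximate lift, whose defect does not depend on $q$ (Proposition \ref{prop:zigzag}).

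It is also asked in \cite{CDL} whether an obstruction already appears for infinite abelian groups. It does not.

\begin{thm}[Abelian codes]\label{thm:abelian}
Let $1\le d\leq n-k$. The group $\ZZ^k$ has an $n$-tuple with detection probability at least $d/n$ if and only if, for every prime $p$, there is a linear code in $\FF_p^n$ of dimension $k$ and distance at least $d$.
\end{thm}

The following table summarizes the picture.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Groups & Result & Where proved\\ \hline\hline
Finite, profinite & GV bound at every rate & Section \ref{sec:finite}\\
Abelian, nilpotent & Same parameters as linear codes & Section \ref{sec:abelian}\\
Free, one query & $(d-2)(d^\perp-1)<8n\ln\ell$ & Section \ref{sec:checks}\\
Free, $q$ queries, $d/n$ fixed & $\mu+1=\Omega(n/\ln \ell)$ & Section \ref{sec:singleton}\\ \hline
\end{tabular}
\end{center}

We stress what is not proved. Theorems \ref{thm:checks} and \ref{thm:singleton} depend on the length, and say nothing about words of length $2^{Cn}$ with $C$ large. They do not decide whether one-query universal codes attain the GV bound at every rate. Theorem \ref{thm:finite} is an existence result, and for non-solvable groups it relies on the classification of finite simple groups.

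\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:universal} treats free groups and proves Theorems \ref{thm:free}, \ref{thm:checks} and \ref{thm:singleton}. Theorems \ref{thm:abelian} and \ref{thm:finite} are proved in Sections \ref{sec:abelian} and \ref{sec:finite}. Section \ref{sec:length} deduces Corollary \ref{cor:random} and explains how the two main theorems fit together. Section \ref{sec:open} lists open problems.

\section{Test subsets and linear codes}\label{sec:prelim}

We use two facts from \cite[Section 2]{CDL} without comment. The detection probability can be computed on maximal subgroups, and it does not decrease when we pass to a quotient. We regard any condition $\delta(A;G)\geq\delta$ as satisfied when $G$ is trivial.

The parity checks of $\cC_p(A)$ are exactly the linear dependencies among the images of $w_1,\dots,w_n$ in $\FF_p^k$. They are tied to relations in $\cF_k$ by the following standard fact.

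\begin{fact}\label{fact:indep}
Let $K$ be $\QQ$ or $\FF_p$. If the images of $u_1,\dots,u_t\in\cF_k$ in $K^k$ are linearly independent, then the family $u_1,\dots,u_t$ is free.
\end{fact}
\begin{proof}
The subgroup $H=\langle u_1,\dots,u_t\rangle$ is free. Its image spans a space of dimension $t$, so its rank is exactly $t$. Any $t$ generators of a free group of rank $t$ form a basis.
\end{proof}

We also need a form of the Chernoff bound that is uniform in the index. It is contained in \cite[Section 2]{BL}; we include a short proof.

\begin{lem}\label{lem:tail}
Let $Q\geq s\geq2$ and $0<\delta<1-1/s$. If $X$ is binomial with parameters $n$ and $1/Q$, then
\[
\Pro[X>(1-\delta)n]\leq Q^{-n(1-H_s(\delta))}.
\]
\end{lem}
\begin{proof}
Write $Q=s^t$ with $t\geq1$. Put $y=(s-1)(1-\delta)/\delta>1$ and $a=(y-1)/s$. The function $b\mapsto(a+b)^t-b^t$ is non-decreasing for $b\geq 0$. Comparing $b=1/s$ with $b=1$ gives $1+(y^t-1)/Q\leq(1+a)^t$. Markov's inequality for $y^{tX}$ now bounds the probability by $\big(y^{-(1-\delta)}(1+a)\big)^{tn}$. Substituting the value of $y$ gives $y^{-(1-\delta)}(1+a)=s^{H_s(\delta)-1}$.
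\end{proof}

\section{Universal codes}\label{sec:universal}

\subsection{Local-to-global freeness}
The idea of the proof of Theorem \ref{thm:free} is as follows. A relation among the words is a path, in a graph spelling the words, whose label cancels completely. Cancellation in a free group is nested, so a relation that involves many blocks contains a cancelling subpath that involves a moderate number of them. By local freeness, such a subpath is determined by its two endpoints. There are therefore few of these subpaths, and a few deletions destroy them all.

The graph is the one used in Stallings folding \cite{Sta}. The counting is in the spirit of the Moore bound, and of Haken's bottleneck method for monotone circuits \cite{Hak}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Every single block is free, so all the words are non-trivial. Let $R$ be the graph with a base vertex $o$ and, for each word $w$, a cycle through $o$ whose $|w|$ edges spell the reduced form of $w$. The cycles meet only at $o$, and $R$ has at most $\ell$ vertices. For a set $T$ of blocks, let $R_T$ be the union of the cycles of their words.

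Reading labels gives a homomorphism from $\pi_1(R_T,o)$ to the free group, and $T$ is free exactly when this homomorphism is injective. As $R_T$ is connected, injectivity does not depend on the choice of base vertex.

Call a path in $R$ \emph{null} if it is non-empty, does not backtrack, and its label represents the identity. It need not be closed. The \emph{support} of a path is the set of blocks whose edges it uses. Put $t=\lfloor g/4\rfloor\geq 2$, and call a null path \emph{medium} if its support has more than $t$ and at most $2t$ elements.

\begin{claim}\label{claim:few}
There are at most $\ell^2$ medium paths.
\end{claim}
Let $P$ and $P'$ be medium paths from a vertex $u$ to a vertex $v$, and let $T$ be the union of their supports. Then $|T|\leq 4t\leq g$, so $T$ is free. The loop that follows $P$ and returns along $P'$ lies in $R_T$ and has trivial label, so it is null-homotopic. Two non-backtracking paths in a graph that are homotopic relative to their endpoints are equal. Hence $P=P'$, and a medium path is determined by its endpoints.

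\begin{claim}\label{claim:contains}
Every non-free set $S$ of blocks contains the support of a medium path.
\end{claim}
Since $S$ is not free, $R_S$ contains a closed null path. Its support is not free, so it has more than $g$ elements. Among the null subpaths of this path whose support has more than $t$ elements, let $P$ be a shortest one.

The label of $P$ traces a closed walk in the Cayley tree of the free group. If the walk returns to its starting point before the end, then $P$ is a concatenation of two shorter null paths. By minimality, its support has at most $2t$ elements. Otherwise the last step of the walk reverses the first. Removing the first and last edges of $P$ then leaves a path that is empty or null, so the support of $P$ has at most $t+2\leq2t$ elements. In both cases $P$ is medium.

\smallskip
Now choose $j=\lceil8n\ln\ell/g\rceil$ blocks uniformly and independently. The support of a medium path has more than $g/4$ elements, so it avoids all the chosen blocks with probability less than $e^{-jg/(4n)}\leq\ell^{-2}$. By Claim \ref{claim:few}, some choice meets the support of every medium path. By Claim \ref{claim:contains}, the set of blocks that were not chosen is then free.
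\end{proof}

\begin{rem}\label{rem:moore}
Given a graph with $n$ edges, take one generator $x_v$ for each vertex and one block $\{x_u^{-1}x_v\}$ for each edge $uv$. A set of blocks is free exactly when its edges form a forest. The theorem says that a graph of girth greater than $g$ becomes a forest after $O(n\log n/g)$ edges are deleted. A cubic graph needs more than $n/3$ deletions, so we recover the Moore bound $g=O(\log n)$. Cubic graphs of girth $\Omega(\log n)$ exist \cite{ES}, so the factor $\ln \ell$ cannot be dropped.
\end{rem}

\subsection{Parity checks of low weight}\label{sec:checks}

\begin{proof}[Proof of Theorem \ref{thm:checks}]
For $g<8$ the stated bound is negative, so assume $g\geq8$. Let $D$ be the span of the parity checks of weight at most $g$, and let $j=\dim D$. There is a set of $j$ coordinates on which no non-zero vector of $D$ vanishes. Delete the corresponding words. Any $g$ or fewer of the remaining words are linearly independent modulo $p$, and hence free by Fact \ref{fact:indep}.

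Theorem \ref{thm:free}, with one word in each block, now gives a free subfamily of $A$ of size at least $n-j-\lceil8n\ln\ell/g\rceil$. On the other hand, a free subfamily has at most $n-d+1$ words. Otherwise, omitting one of them would leave at least $n-d+1$ words that generate a proper subgroup. Therefore
\[
j\geq d-1-\lceil8n\ln\ell/g\rceil>d-2-8n\ln\ell/g.
\]

If $d\geq3$ then $k<n$, so $d^\perp$ is defined. Inequality \eqref{eq:product} is trivial when $d^\perp=1$. Otherwise take $g=d^\perp-1$, for which $j=0$.
\end{proof}

\begin{rem}\label{rem:bch}
Consider a primitive binary BCH code of length $n$ and designed distance $2t+1$, with $t\leq\sqrt n/4$. Its dual distance is at least $n/4$, by the Carlitz--Uchiyama bound \cite[Chapter 9]{MS}. So a universal code of distance $d$ that reduces to it has total length $e^{\Omega(d)}$. Likewise, a good universal code that reduces to a self-dual code has total length $e^{\Omega(n)}$.
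\end{rem}

\subsection{The Singleton bound}\label{sec:singleton}
A small defect leaves room for only a few disjoint short relations. We delete those relations and apply Theorem \ref{thm:free} to the rest.

\begin{proof}[Proof of Theorem \ref{thm:singleton}]
The $qm$ words of any $m$ blocks span $\QQ^k$, so their linear dependencies form a space of dimension $\mu$. In particular $\mu\geq0$. By Fact \ref{fact:indep}, every non-free set of blocks supports a non-zero dependency, and dependencies with disjoint supports are linearly independent. Hence:
\begin{itemize}
\item[$(*)$] a set of $m$ blocks contains at most $\mu$ pairwise disjoint non-free subsets.
\end{itemize}

Put $h=\min\{d,m\}$ and $\lambda=\ln\ell>1$, and suppose that $\mu+1\leq dh/(100n\lambda)$. Since $h\leq n$, this forces $d\geq100$. Let $g=\lceil32n\lambda/d\rceil$. Then $32\leq g\leq33n\lambda/d$, so
\[
(\mu+1)g\leq h/3.
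\]

Take a maximal collection of pairwise disjoint non-free sets, each of at most $g$ blocks. It has at most $\mu$ members, since $\mu+1$ of them would fit inside a set of $m$ blocks, contrary to $(*)$. Delete all their blocks, of which there are at most $d/3$. By maximality, every set of at most $g$ remaining blocks is free. By Theorem \ref{thm:free}, deleting at most $\lceil 8n\lambda/g\rceil\leq d/4+1$ further blocks leaves a free set.

In total we deleted at most $7d/12+1\leq d-2$ blocks, so at least $m+1$ remain. Any $m$ of them generate a proper free factor of the subgroup generated by all the remaining blocks. A proper free factor has infinite index, contradicting the hypothesis.
\end{proof}

\subsection{Two families that lift}
The first construction is Plotkin's $(u\,|\,u+v)$ construction, which does not need commutativity.

\begin{prop}\label{prop:RM}
Every binary Reed--Muller code is the reduction of a universal code with the same parameters $[n,k,d]$ and with $L(A)\leq k$.
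\end{prop}
\begin{proof}
Let $(u_i)$ and $(v_i)$ be universal codes of the same size, with distances $d_1$ and $d_2$, in free groups $F$ and $F'$. In $F*F'$, take all the words $u_i$ and all the words $u_iv_i$. Let $H$ be a proper subgroup of $F*F'$.

If $F'\not\leq H$, then $v_i\notin H$ for at least $d_2$ indices $i$, and for each of them $H$ misses $u_i$ or $u_iv_i$. If $F'\leq H$, then $F\not\leq H$. So $u_i\notin H$ for at least $d_1$ indices, and for each of them $H$ misses both words. The distance is therefore at least $\min\{2d_1,d_2\}$.

The code $\mathrm{RM}(0,a)$ lifts to $2^a$ copies of one generator, and $\mathrm{RM}(a,a)$ lifts to a basis. For $0<r<a$, apply the construction to lifts of $\mathrm{RM}(r,a-1)$ and $\mathrm{RM}(r-1,a-1)$. This gives a lift of $\mathrm{RM}(r,a)$ with distance $2^{a-r}$. Every word is a product of distinct generators.
\end{proof}

For $r<a$, the dual distance of $\mathrm{RM}(r,a)$ is $2^{r+1}$. These codes thus have $d\cdot d^\perp=2n$, within a logarithmic factor of \eqref{eq:product}.

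The second construction replaces evaluation of a polynomial by shifts. It is a non-commutative reading of the zigzag decodable codes of Sung and Gong \cite{SG}.

\begin{prop}\label{prop:zigzag}
Let $1\leq m\leq n$ and $T\geq1$, and put $q=T+(m-1)(n-1)$. The group $\cF_{mT}$ has a $q$-query $[n,mT,n-m+1]$-code with words of length at most $m$. Its defect is $m(m-1)(n-1)$.
\end{prop}
\begin{proof}
Denote the generators by $x_{a,t}$, for $0\leq a<m$ and $1\leq t\leq T$, and let $x_{a,t}=1$ for all other $t$. For $0\leq i<n$, block $i$ consists of the words
\[
w_{i,t}=x_{0,t}\,x_{1,t-i}\,x_{2,t-2i}\cdots x_{m-1,t-(m-1)i},\qquad 1\leq t\leq q.
\]
Let $H$ be a proper subgroup. For each $a$ such that some $x_{a,t}$ is outside $H$, let $t_a$ be the least such $t$. Put $f(i)=\min_a(t_a+ia)$, so that $1\le f(i)\le q$. This is a minimum of at most $m$ linear functions with distinct slopes, so it is attained twice for at most $m-1$ values of $i$. For every other $i$, exactly one factor of $w_{i,f(i)}$ is outside $H$, and so $w_{i,f(i)}\notin H$. Thus $H$ contains at most $m-1$ blocks.
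\end{proof}

\section{Abelian codes}\label{sec:abelian}

To prove Theorem \ref{thm:abelian} we prescribe the code modulo all small primes, and keep it in almost general position modulo all large ones. Gluing codes over different primes by the Chinese remainder theorem is a known device in black-box secret sharing; see Cramer and Xing \cite{CX}.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
One direction follows by passing to the quotients $\FF_p^k$. For the other, fix for every prime $p\leq2^n$ an $n$-tuple in $\FF_p^k$ of which every $n-d+1$ entries span. We choose $a_1,\dots,a_n\in\ZZ^k$ one at a time, maintaining three properties.
\begin{enumerate}
\item Modulo each $p\leq 2^n$, the vectors agree with the fixed tuple.
\item Any $k$ or fewer of the vectors are linearly independent over $\QQ$.
\item Modulo each $p>2^n$, any $t\leq k+1$ of the vectors span a space of dimension at least $t-1$.
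\end{enumerate}

Suppose $a_1,\dots,a_{j-1}$ have been chosen. Call a prime $p>2^n$ \emph{bad} if some $k$ or fewer of them are dependent modulo $p$. By (2), there are finitely many bad primes. For a bad $p$, subsets of the chosen vectors span fewer than $p$ distinct subspaces of $\FF_p^k$, so the proper ones among these do not cover $\FF_p^k$. Prescribe $a_j$ modulo $p$ to lie outside all of the proper ones, and prescribe it modulo the primes $p\leq 2^n$ according to (1).

These congruences define a coset of a finite-index subgroup of $\ZZ^k$. Such a coset is not covered by finitely many proper rational subspaces, so we can pick $a_j$ in it while keeping (2).

To check (3), consider $a_j$ together with $t-1\leq k$ earlier vectors. If the earlier vectors are independent modulo $p$, there is nothing to prove. Otherwise $p$ is bad, and by (3) they span a subspace of dimension exactly $t-2<k$. This subspace does not contain $a_j$, as required.

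Finally, $n-d+1\geq k+1$. By (1) and (3), any $n-d+1$ of the vectors span $\FF_p^k$ for every prime $p$, so they generate $\ZZ^k$.
\end{proof}

The same parameters are then available in every nilpotent group of rank at most $k$, because its maximal subgroups contain the commutator subgroup \cite[Section 4]{CDL}.

\section{Finite and profinite codes}\label{sec:finite}

A finite group of rank $k$ can have far more than $Q^k$ maximal subgroups of index $Q$, and this is why uniformly random tuples fail. But essentially only $Q^k$ of them are new at any one step of a chief series. We therefore lift the code one chief factor at a time, fixing a successful choice before moving on. Sorting maximal subgroups by their cores, as we do below, follows Lubotzky \cite{Lub}.

We use one consequence of the classification of finite simple groups. Recall that a subgroup is \emph{core-free} if it contains no non-trivial normal subgroup of the ambient group.

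\begin{thm}[Pyber; see \cite{Lub} and \cite{LPS}]\label{thm:pyber}
There is an absolute constant $b\geq0$ such that, for every $Q\geq2$, every finite group has at most $Q^b$ core-free maximal subgroups of index $Q$.
\end{thm}

We prove Theorem \ref{thm:finite} with $c_0=b+2$.

\begin{lem}\label{lem:count}
Let $G$ be a finite group generated by $k$ elements, and let $N$ be a minimal normal subgroup. The maximal subgroups of $G$ that do not contain $N$ are of two kinds:
\begin{enumerate}
\item complements of $N$, which have index $|N|$ and number at most $|N|^k$;
\item the others, of which at most $Q^b$ have index $Q$, for every $Q\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_1,\dots,x_k$ generate $G$. A complement of $N$ contains exactly one element of each coset $x_iN$, and is generated by these elements. This gives the count in (1).

Let $M$ be a maximal subgroup that does not contain $N$, so that $MN=G$. Let $C$ be the centralizer of $N$, and let $D$ be the largest normal subgroup of $G$ contained in $M$. By the minimality of $N$ we have $D\cap N=1$, and so $D\leq C$.

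Suppose that $C\not\leq M$. Then $G=CM$, and $M\cap N$ is normalized by both $C$ and $M$. It is thus a normal subgroup of $G$ properly contained in $N$, so it is trivial and $M$ is a complement.

Suppose instead that $C\leq M$. Then $D=C$, so $M/C$ is a core-free maximal subgroup of $G/C$. The group $G/C$ does not depend on $M$, and Theorem \ref{thm:pyber} gives the count in (2).
\end{proof}

If $N$ is abelian then $N\leq C$, so only complements occur. Theorem \ref{thm:pyber} is therefore not needed for solvable groups.

\begin{prop}\label{prop:step}
Let $G$ be a finite group, and let $k,s,\delta,n$ be as in Theorem \ref{thm:finite}. Let $N$ be a minimal normal subgroup of $G$. Every $n$-tuple in $G/N$ with detection probability at least $\delta$ lifts to such a tuple in $G$.
\end{prop}
\begin{proof}
Let the given tuple be $(g_1N,\dots,g_nN)$. Choose $a_i\in g_iN$ uniformly and independently. Say that a maximal subgroup $M$ \emph{fails} if it contains more than $(1-\delta)n$ of the $a_i$. By hypothesis, a maximal subgroup containing $N$ never fails.

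Let $M$ be a maximal subgroup of index $Q$ that does not contain $N$. Since $MN=G$, every coset of $N$ meets $M$ in $|M\cap N|=|N|/Q$ elements. So the events $a_i\in M$ are independent, each of probability $1/Q$. We have $Q\geq s$, so Lemma \ref{lem:tail} and \eqref{eq:GV} show that $M$ fails with probability at most $Q^{-(k+b+2)}$. By Lemma \ref{lem:count}, the probability that some maximal subgroup fails is at most
\[
|N|^{k}\,|N|^{-(k+b+2)}+\sum_{Q\geq2}Q^{b}\,Q^{-(k+b+2)}\ \leq\ \frac14+\sum_{Q\geq2}Q^{-3}\ <\ \frac12 .
\]
Hence some choice of the $a_i$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
It suffices to prove the lifting statement, since we may start from the trivial quotient. Let the given tuple lie in $G/K$, where $K$ is an open normal subgroup. The hypotheses on rank and index pass to all continuous quotients of $G$.

If $G$ is finite, choose a series $K=K_0>K_1>\dots>K_r=1$ of normal subgroups of $G$, with each $K_i/K_{i+1}$ minimal normal in $G/K_{i+1}$. Apply Proposition \ref{prop:step} $r$ times.

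Now let $G$ be profinite. For an open normal subgroup $U\leq K$, let $X_U\subseteq G^n$ be the set of lifts whose image in $G/U$ has detection probability at least $\delta$. This set is closed, and it is non-empty by the finite case. Also $X_{U\cap U'}\subseteq X_U\cap X_{U'}$. By compactness, some tuple $A$ lies in every $X_U$. Every proper closed subgroup of $G$ is contained in a proper open subgroup, and the latter contains some such $U$. Hence $\delta(A;G)\geq\delta$.
\end{proof}

\begin{rem}
Taking $G=\widehat\cF_k$ and $s=2$ gives a single tuple of profinite words that attains the binary GV bound in every finite group of rank at most $k$, for every choice of $k$ generators.
\end{rem}

\section{Lower bounds on the length}\label{sec:length}

A tester has to write down the words it queries, so lower bounds on the length are also lower bounds on its running time.

\begin{proof}[Proof of Corollary \ref{cor:random}]
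The dual of $\cC$ is a uniformly random subspace of dimension $n-k$. Choose $0<\gamma<1/2$ with $H_2(\gamma)<\rho$. The classical GV argument, applied to $\cC$ and to its dual, shows that with probability $1-2^{-\Omega(n)}$ the code $\cC$ has distance at least $\delta n$ and dual distance at least $\gamma n$.

A generator matrix of $\cC$ is then an $n$-tuple in $\FF_2^k$ with detection probability at least $\delta$. For large $n$, inequality \eqref{eq:GV} holds with $s=2$. Theorem \ref{thm:finite} lifts the tuple to $\widehat\cF_k$, which proves (1).

For (2), inequality \eqref{eq:product} gives $\ln\ell(A)>(\eps n-2)(\gamma n-1)/(8n)$. Since $\ell(A)\leq nL(A)$, we get $L(A)\geq 2^{\gamma\eps n/8}$ for large $n$.
\end{proof}

Ordinary words can imitate the profinite code up to any given index. The price is that their length must grow with that index.

\begin{prop}\label{prop:index}
Let $\delta$, $c$ and $\cC$ be as in Corollary \ref{cor:random}, with $n$ large, and let $M\geq2$. There is a tuple $A$ in $\cF_k$ with $\cC_2(A)=\cC$ such that every proper subgroup of index at most $M$ misses at least $\delta n$ entries. Every such tuple satisfies $\ell(A)\geq\min\{M,2^{c\delta n}\}$.
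\end{prop}
\begin{proof}
The quotient of $\cF_k$ by the intersection of its subgroups of index at most $M$ is finite, and it maps onto $\FF_2^k$. Theorem \ref{thm:finite}, applied to this quotient, gives $A$.

Suppose that $\ell(A)\leq M$, and let $H$ be a proper subgroup generated by some entries of $A$. We show, by the usual completion argument \cite{Sta}, that $H$ lies in a proper subgroup of index at most $M$. The folded graph of $H$ is connected and has at most $\ell(A)$ vertices. If it has one vertex, then $H$ is generated by a proper subset of the basis and lies in a subgroup of index $2$. Otherwise, extend the partial permutation that each generator induces on the vertices to a permutation. The stabilizer of the base vertex is then a proper subgroup of index at most $M$ that contains $H$.

It follows that $\delta(A;\cF_k)\geq\delta$, and Corollary \ref{cor:random}(2) applies.
\end{proof}

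\section{Open problems}\label{sec:open}

The main question left open is whether long words can escape the obstruction.

\begin{problem}
Does Theorem \ref{thm:free} hold with $\ln\ell$ replaced by a function of the number $N$ of words alone, such as a power of $\log N$? This would show that random linear codes do not lift to good universal codes at any length.
\end{problem}

\begin{problem}
Do one-query universal codes attain the GV bound at every rate? By Theorem \ref{thm:finite}, a negative answer cannot be proved by examining a finite quotient chosen independently of the code.
\end{problem}

\begin{problem}
Fix $d/n\in(0,1)$, and let $q$ and the word lengths be polynomial in $n$. For $q\geq n^4$, the least defect of a $q$-query universal code lies between $\Omega(n/\log n)$ and $O(n^3)$, by Theorem \ref{thm:singleton} and Proposition \ref{prop:zigzag}. What is its order of growth? The GV argument over $\FF_2$ gives defect $O(n)$, so a superlinear lower bound would show that the GV bound itself fails for such testers.
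\end{problem}

\end{document}
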